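\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\taub}{\tau_{\mathrm B}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Erd\H os--Gallai--Tuza inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of edges containing at most one edge from each triangle
of an $n$-vertex graph $G$. We show, by induction and one double count,
that $V(G)$ has a partition $(L,R)$ with $|A|+e(L)+e(R)\le |L||R|$.
Hence $\alpha_1(G)+\taub(G)\le n^2/4$. Puleo proved this bound for graphs
with no induced $K_4^-$, and Norin and Sun proved it for all graphs.
Our proof covers all graphs and uses no auxiliary lemma, no case analysis
and no earlier result.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and $n=|V(G)|$. A set of edges is
\emph{triangle-independent} if it contains at most one edge from each
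triangle. Let $\alpha_1(G)$ be the largest size of such a set. Let
$\tau_1(G)$ and $\taub(G)$ be the least numbers of edges whose deletion
makes $G$ triangle-free and bipartite, respectively, so that
$\tau_1(G)\le\taub(G)$. We write $e(S)$ for the number of edges inside a
vertex set $S$, and $e(S,T)$ for the number of edges between disjoint sets
$S$ and $T$. The parts of a partition may be empty.

\subsection*{Known results}
Erd\H os, Gallai and Tuza \cite{EGT} conjectured that
$\alpha_1(G)+\tau_1(G)\le n^2/4$. Lehel (see \cite{E90}) and Puleo
\cite{P1} independently conjectured the stronger inequality
\begin{equation}\label{eq:goal}
  \alpha_1(G)+\taub(G)\le n^2/4 .
\end{equation}
The two main results of Puleo's paper \cite{P2} are the following.
\begin{enumerate}
\item[(I)] A vertex-minimal counterexample to the Erd\H os--Gallai--Tuza
conjecture has minimum degree greater than $n/2$, and more than
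$|S|(n-|S|)/2$ edges leave each nonempty proper vertex subset $S$. So the
conjecture holds for all graphs if it holds for those in which every edge
lies in a triangle.
\item[(II)] Inequality \eqref{eq:goal} holds if $G$ has no induced
$K_4^-$, the graph obtained from $K_4$ by deleting an edge.
\end{enumerate}
The proof of (II) in \cite{P2} goes through four lemmas. It studies cuts
and maximal cliques in a minimal counterexample, and treats triangle-free
graphs separately by a theorem of Erd\H os, Faudree, Pach and Spencer
\cite{EFPS}.

For general graphs, Puleo \cite{P1} bounded the left side of
\eqref{eq:goal} by $5n^2/16$, and Xu \cite{Xu} by $4403n^2/15000$. Norin
and Sun \cite{NS} then proved \eqref{eq:goal} for all graphs and determined
when equality holds. To my knowledge theirs is the only previous proof of
the general case; see \cite{LZ} for a recent account. They build a cut
recursively from a random \emph{edge} of a triangle-independent set. Their
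analysis compares five counts of four-vertex configurations, using two
Cauchy--Schwarz inequalities and a long identity.

\subsection*{What is new}
We give a half-page, self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
For every graph $G$ and every triangle-independent set $A\subseteq E(G)$,
there is a partition $(L,R)$ of $V(G)$ such that
\[
  |A|+e(L)+e(R)\le |L||R|.
\]
\end{theorem}

Since $\taub(G)\le e(L)+e(R)$ and $|L||R|\le n^2/4$, taking
$|A|=\alpha_1(G)$ gives \eqref{eq:goal} for every graph. This proves (II)
without its hypothesis. It also subsumes (I): there is no counterexample,
and both forms of the conjecture are true.

Inequality \eqref{eq:goal} is the theorem of Norin and Sun, and the
contribution here is the proof. (The bound $|L||R|$ is slightly sharper
than the one they state.) The new idea is to start from a single
\emph{vertex} $v$, and to put the $A$-neighbours of $v$ on one side and
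\emph{all non-neighbours} of $v$ on the other. The second set need not be
independent. In return, the error terms cancel exactly when summed over
$v$, simply because non-adjacency is a symmetric relation.

Section~\ref{sec:proof} is the entire proof. The other two sections are
supplements. Section~\ref{sec:equality} reads off the extremal graphs, and
Section~\ref{sec:diamond} gives a separate proof of (II) that needs no
induction.

\subsection*{Sources of ideas}
Fixing $A$, building the cut recursively and averaging over the first step
is the plan of \cite{NS}. Gluing two cuts in the better of two ways is
standard and is used in \cite{P2}. Splitting off the non-neighbours of a
vertex comes from Erd\H os's proof of Tur\'an's theorem \cite{E70}, in the
counting form given by F\"uredi \cite{F}. Averaging over a pivot vertex is
familiar from correlation clustering \cite{ACN}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

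We use induction on $n$, the case $n=0$ being trivial. Call the edges in
$A$ \emph{red} and the other edges \emph{blue}. Each vertex $v$ splits
$V(G)$ into three sets: the set $X_v$ of its red neighbours, the set $Y_v$
of its non-neighbours (including $v$ itself), and the set $Z_v$ of its blue
neighbours. Put
\[
  g(u,v)=|X_u|+\tfrac12|Z_u\cap Y_v| .
\]
Since $u\in Y_v$ if and only if $v\in Y_u$, the two sides of
\begin{equation}\label{eq:pivot}
  \sum_{u\in Y_v} g(u,v)\le \sum_{u\in Y_v} g(v,u)
\end{equation}
have the same sum over all $v$. So \eqref{eq:pivot} holds for some $v$.
Fix such a $v$, write $X,Y,Z$ for $X_v,Y_v,Z_v$, and let $A'$ be the set
of red edges inside $Z$.

No triangle through $v$ has two red edges. Hence $e(X)=0$, and no red edge
joins $X$ to $Z$. So the red edges meeting $Y$ are exactly those of
$A\setminus A'$. The left side of \eqref{eq:pivot} counts each red edge
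leaving $Y$ once, each red edge inside $Y$ twice, and each blue edge inside
$Y$ once. The right side is $|X||Y|$ plus half the number of non-adjacent
pairs in $Y\times Z$. Thus \eqref{eq:pivot} says that
\[
  |A|-|A'|+e(Y)\le |X||Y|+\tfrac12\bigl(|Y||Z|-e(Y,Z)\bigr).
\]
As $v\notin Z$, induction applied to $G[Z]$ and $A'$ gives a partition
$(P,Q)$ of $Z$ with
\[
  |A'|+e(P)+e(Q)\le |P||Q| .
\]
Adding these two inequalities and the trivial bound
$\frac12 e(X,Z)\le\frac12|X||Z|$, we get
\begin{equation}\label{eq:avg}
\begin{split}
  |A|+e(Y)+e(P)+e(Q)&+\tfrac12 e(X\cup Y,Z)\\
  &\le |X||Y|+|P||Q|+\tfrac12|X\cup Y||Z| .
\end{split}
\end{equation}
Now let $(L,R)$ range over the two partitions $(X\cup P,\,Y\cup Q)$ and
$(X\cup Q,\,Y\cup P)$. Each pair in $(X\cup Y)\times Z$ is separated by
exactly one of them. So the left side of \eqref{eq:avg} is the average of
$|A|+e(L)+e(R)$, and the right side is the average of $|L||R|$. One of the
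two partitions is therefore as required. \qed

\section{The case of equality}\label{sec:equality}

The same computation gives the rest of the theorem of Norin and Sun. The
\emph{join} of vertex-disjoint graphs is obtained from their union by
adding all edges between different graphs.

\begin{corollary}[Norin and Sun \cite{NS}]
Let $n\ge1$. Equality holds in \eqref{eq:goal} if and only if $G$ is a join
of balanced complete bipartite graphs $K_{t_1,t_1},\dots,K_{t_k,t_k}$.
\end{corollary}

\begin{proof}
Take $|A|=\alpha_1(G)$. For any vertex $v$, let $\varepsilon(v)$ be the
left side of \eqref{eq:pivot} minus the right side, so that
$\sum_v\varepsilon(v)=0$. The computation in Section~\ref{sec:proof}
applies to every $v$, and gives \eqref{eq:avg} with $\varepsilon(v)$ added
on the right. Since $|P||Q|\le|Z|^2/4$, it follows that
\[
  \alpha_1(G)+\taub(G)\le
  \frac{n^2}{4}-\frac{(|X_v|-|Y_v|)^2}{4}+\varepsilon(v).
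\]
If equality holds in \eqref{eq:goal}, then summing over $v$ shows that
$|X_v|=|Y_v|\ge1$ for every $v$. In particular every vertex $v$ lies on a
red edge $uv$. Triangle-independence gives $X_u\subseteq Y_v$ and
$X_v\subseteq Y_u$, so
\[
  |X_u|\le|Y_v|=|X_v|\le|Y_u|=|X_u| .
\]
Hence $X_u=Y_v$ and $X_v=Y_u$ for every red edge $uv$. If $w\in Y_v$, then
$uw$ is also red, so $Y_w=X_u=Y_v$ and $X_w=Y_u=X_v$. Thus $G$ is complete
multipartite, its parts are the sets $Y_v$, and the map $Y_v\mapsto X_v$
matches these parts in pairs of equal size. So $G$ is a join of the stated
form.

Conversely, in such a join the edges of the graphs $K_{t_i,t_i}$ form a
triangle-independent set of size $s=\sum_i t_i^2$, and $G$ has $n^2/2-s$
edges. A bipartite subgraph has at most $n^2/4$ edges, so
$\taub(G)\ge n^2/4-s$, and equality holds in \eqref{eq:goal}.
\end{proof}

\section{An explicit cut when there is no induced $K_4^-$}\label{sec:diamond}

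For the graphs in (II), the partition in Theorem~\ref{thm:main} can be
written down in one step. The argument is a weighted form of the
maximum-degree proof of Mantel's theorem, and does not use
Section~\ref{sec:proof}.

\begin{proof}[Second proof of {\rm(II)}]
Let $n\ge1$, and let $K$ range over the maximal cliques with at least two
vertices. The common neighbours of the ends of an edge are pairwise
adjacent, so every edge lies in exactly one $K$. Choose a vertex $v$
maximizing
\[
  D(v)=\sum_{K\ni v}\lceil |K|/2\rceil .
\]
Form $L$ by taking $\lceil |K|/2\rceil$ vertices other than $v$ from each
$K\ni v$, and let $R=V(G)\setminus L$. Then $|L|=D(v)$.

Fix $K$, and put $\ell=|K\cap L|$ and $r=|K\cap R|$. If $v\in K$, then
$\ell=\lceil|K|/2\rceil$. Otherwise $K$ contains at most one neighbour of
$v$, so $\ell\le1$. In both cases $\ell\le r+1$. A triangle-independent set
$A$ meets $K$ in a matching, so the edges of $K$ contribute at most
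\[
  \Bigl\lfloor\frac{\ell+r}{2}\Bigr\rfloor+\binom{\ell}{2}+\binom r2
  =\Bigl\lfloor\frac{\ell^2+r^2}{2}\Bigr\rfloor
  \le r\Bigl\lceil\frac{\ell+r}{2}\Bigr\rceil
\]
to $|A|+e(L)+e(R)$. The last inequality follows from $\ell^2\le \ell r$ if
$\ell\le r$, and is an equality if $\ell=r+1$. Summing over $K$ gives
\[
  |A|+e(L)+e(R)\le\sum_{u\in R}D(u)\le D(v)|R|=|L||R|\le n^2/4 . \qedhere
\]
\end{proof}

\end{document}
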